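\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{A short proof of the integrability of sesqui-regular graphs
with smallest eigenvalue at least $-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Yang and Ding: for large
$k$, a connected sesqui-regular graph with parameters $(n,k,c)$ is
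$1$-integrable as soon as $c\geq3$ and its smallest eigenvalue lies in
$[-3,-2)$. The proof uses only Ramsey's theorem and elementary linear algebra,
and it treats all $c\geq3$ at once. It shows that either every vertex lies in
two quasi-cliques, in which case integrability is immediate, or the graph
belongs to one of three explicit families.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and have no loops or multiple edges. Let $\G$
be a graph with vertex set $V$, adjacency matrix $A=A(\G)$ and smallest
eigenvalue $\lmin(\G)$. The set of neighbors of a vertex $x$ is $N(x)$, and
$e(X,Y)$ counts the edges between two disjoint sets $X,Y\subseteq V$. We say
that $X$ and $Y$ are \emph{joined} if $e(X,Y)>0$. A \emph{$q$-clique} is a set
of $q$ pairwise adjacent vertices.

We call $\G$ \emph{sesqui-regular with parameters $(n,k,c)$} if it has $n$
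vertices, is $k$-regular, and any two vertices at distance two have exactly $c$
common neighbors. We call $\G$ \emph{$s$-integrable} if
$s(A+\lceil-\lmin(\G)\rceil I)$ is the Gram matrix of a family of integral
vectors. When $\lmin(\G)\in[-3,-2)$, being $1$-integrable thus means that
$A+3I=M^{\mathsf T}M$ for an integral matrix $M$.

The starting point of the subject is a theorem of Koolen, Yang and Yang, which
needs no regularity.

\begin{theorem}[{\cite[Theorem~1.3]{KYY}}]\label{thm:kyy}
A connected graph with smallest eigenvalue at least $-3$ and sufficiently large
minimum valency is $2$-integrable.
\end{theorem}

They also showed that such a graph need not be $1$-integrable. For connected
sesqui-regular graphs with $\lmin\geq-3$ and large valency, Koolen,
Gebremichel, Yang and Yang \cite{KGYY} proved that $c\leq18$ or $n-k-1\leq2$.
Yang, Gebremichel, Rehman, Yang and Koolen then settled the range $c\geq9$.

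\begin{theorem}[\cite{YGRYK}]\label{thm:nine}
A connected sesqui-regular graph with $c\geq9$, smallest eigenvalue in
$[-3,-2)$ and sufficiently large valency is the block graph of a Steiner triple
system or the complement of a disjoint union of cycles, and so it is
$1$-integrable.
\end{theorem}

Yang and Ding \cite{YD} recently extended the integrability statement to all
$c\geq3$. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.5]{YD}}]\label{thm:main}
There is a positive integer $\kappa$ with the following property. If $\G$ is a
connected sesqui-regular graph with parameters $(n,k,c)$ such that
\[
 -3\leq\lmin(\G)<-2,\qquad c\geq3,\qquad k\geq\kappa,
\]
then $\G$ is $1$-integrable.
\end{theorem}

A separate theorem of \cite{YD}, which we do not reprove, shows that the
conclusion fails for $c=2$.

The proof in \cite{YD} quotes Theorem~\ref{thm:nine} for $c\geq9$. For
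$c\leq8$ it takes from \cite{KYY,KGYY} a fat Hoffman graph with slim graph $\G$
and smallest eigenvalue at least $-3$. It restricts a non-integrable factor of
this Hoffman graph by means of \cite{JKMT} and the theorem of Cameron,
Goethals, Seidel and Shult \cite{CGSS}, and then excludes that factor,
separately for $c\leq4$ and $c\geq5$.

We use none of these results. Our case distinction is whether every vertex lies
in two quasi-cliques. If so, each vertex is a sum of three unit vectors with
integral inner products, and integrability follows in a few lines. If not, some
quasi-clique has $k-O(1)$ vertices. Unless it is all of $V$, this bounds $c$ at
once, and the key new step (Lemma~\ref{lem:propagation}) shows that all
neighboring vertices lie in quasi-cliques of that size as well. The graph can
then be written down (Propositions~\ref{prop:proper} and~\ref{prop:whole}). In
particular, we need no root lattices, and no bound on the smallest eigenvalue
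of the whole Hoffman graph.

Several ingredients are adapted from earlier work, although all are proved
here. Quasi-cliques come from Hoffman \cite{Hoffman} and Kim, Koolen and Yang
\cite{KKY}. The bilinear form in Section~\ref{sec:form} describes a
representation of a Hoffman graph in the sense of Woo and Neumaier \cite{WN}.
Lemma~\ref{lem:positive} is a local substitute for the Hoffman--Ostrowski limit
theorem (see \cite[Theorem~2.14]{JKMT}) and \cite[Proposition~4.1]{KKY}, and
Proposition~\ref{prop:two} corresponds to an easy case of
\cite[Theorem~3.7]{JKMT}. The deduction that large quasi-cliques are cliques
when $c$ is bounded follows \cite[Theorem~4.1]{KGYY}. The edge count and the
valency bound in Lemma~\ref{lem:pair} follow ideas in
\cite[Lemmas~3.9--3.11]{YD}, and the count of five common neighbors in
Proposition~\ref{prop:proper} is from \cite[Lemma~3.13]{YD}.

Section~\ref{sec:preliminaries} develops what we need about quasi-cliques.
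Section~\ref{sec:proof}, where sesqui-regularity first enters, contains the
proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

In this section $\G$ is any graph with $\lmin(\G)\geq-3$. Fix real vectors
$\mathbf v_x$ $(x\in V)$ with Gram matrix $A+3I$.

\subsection{Quasi-cliques}

\begin{lemma}\label{lem:forbidden}
\begin{enumerate}[label=\textup{(\roman*)}]
\item No vertex has ten pairwise nonadjacent neighbors.
\item A vertex with at least $13$ neighbors in a clique $K$ is adjacent to all
but at most $12$ vertices of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a vertex $x$ violates one of the statements. In (i), let
$\mathbf u$ be the sum of the vectors of the ten neighbors, so that
$(\mathbf u,\mathbf v_x)=10$ and $\|\mathbf u\|^2=30$. In (ii) we have
$x\notin K$. Let $\mathbf u$ be the sum of the vectors of $13$ neighbors of $x$
in $K$ minus the sum of those of $13$ nonneighbors in $K$, so that
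$(\mathbf u,\mathbf v_x)=13$ and $\|\mathbf u\|^2=52$. Both contradict the
Cauchy--Schwarz inequality $(\mathbf u,\mathbf v_x)^2\leq3\|\mathbf u\|^2$.
\end{proof}

We fix two absolute constants. There are finitely many symmetric matrices of
order at most $20$ with entries in $\{0,1,3\}$, and the positive semidefinite
matrices of each order form a closed set. So we can choose an integer
$q\geq325$ such that any of these finitely many matrices that is entrywise
within $36/q$ of a positive semidefinite matrix is itself positive
semidefinite. Let $\rho$ be the Ramsey number $R(q,10)$. By
Lemma~\ref{lem:forbidden}(i),
\begin{equation}\label{eq:ramsey}
 \text{any set of $\rho$ neighbors of a vertex contains a $q$-clique.}
\end{equation}

\begin{definition}
For a clique $K$ with $|K|\geq25$, let $Q(K)$ be the set of vertices with at
least $13$ neighbors in $K$. A \emph{quasi-clique} is a set $Q(K)$, where $K$
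is a $q$-clique.
\end{definition}

Note that $K\subseteq Q(K)$. By Lemma~\ref{lem:forbidden}(ii), we have
$Q(S)=Q(K)$ whenever $S\subseteq K$ and $|S|\geq25$.

\begin{lemma}\label{lem:quasi}
Let $C$ be a quasi-clique.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a $q$-clique $K'$ has at least $25$ vertices in $C$, then $Q(K')=C$.
\item A vertex outside $C$ has fewer than $\rho$ neighbors in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $C=Q(K)$ with $|K|=q$, and take $S\subseteq K'\cap C$ with $|S|=25$.
The set $T$ of vertices of $K$ adjacent to all of $S$ has at least
$q-25\cdot12\geq25$ elements, and $S\cup T$ is a clique. Hence
$Q(K')=Q(S)=Q(S\cup T)=Q(T)=Q(K)$.

(ii) If $x$ has $\rho$ neighbors in $C$, they contain a $q$-clique $K'$ by
\eqref{eq:ramsey}, and then $x\in Q(K')=C$.
\end{proof}

\subsection{An integral bilinear form}\label{sec:form}

Introduce a symbol $f_C$ for each quasi-clique $C$. On the real vector space
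whose basis consists of the vertices and these symbols, define a symmetric
bilinear form by
\[
 \form xy=(A+3I)_{xy},\qquad
 \form x{f_C}=\begin{cases}1,&x\in C,\\0,&x\notin C,\end{cases}\qquad
 \form{f_C}{f_{C'}}=\begin{cases}1,&C=C',\\0,&C\neq C'.\end{cases}
\]
The \emph{norm} of a vector $u$ is $\form uu$.

\begin{lemma}\label{lem:positive}
The form is positive semidefinite on the span of any set of at most $20$ basis
elements. In particular, within such a span, a vector of norm $0$ is orthogonal
to every vector.
\end{lemma}

\begin{proof}
For each quasi-clique $C$, choose a $q$-clique $K_C$ with $Q(K_C)=C$, and put
$\mathbf g_C=\frac1q\sum_{z\in K_C}\mathbf v_z$. Then
$(\mathbf v_x,\mathbf g_C)=1+2/q$ for $x\in K_C$, and so
$(\mathbf g_C,\mathbf g_C)=1+2/q$. Together with
Lemma~\ref{lem:forbidden}(ii), this gives
\[
 \bigl|(\mathbf v_x,\mathbf g_C)-\form x{f_C}\bigr|\leq12/q
 \qquad\text{for all }x\in V.
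\]
If $C'\neq C$, then $|K_{C'}\cap C|\leq24$ by Lemma~\ref{lem:quasi}(i), and
averaging over $x\in K_{C'}$ gives $|(\mathbf g_{C'},\mathbf g_C)|\leq36/q$.
Thus the matrix of the form is entrywise within $36/q$ of the Gram matrix of
the vectors $\mathbf v_x$ and $\mathbf g_C$. The lemma follows from the choice
of $q$.
\end{proof}

\begin{proposition}\label{prop:two}
If every vertex lies in at least two quasi-cliques, then
$A+3I=M^{\mathsf T}M$ for an integral matrix $M$.
\end{proposition}

\begin{proof}
For each vertex $x$, choose distinct quasi-cliques $C,C'$ containing it and put
$\bar x=x-f_C-f_{C'}$. The set $U$ of all the $\bar x$ and all the $f_C$ spans
the space. Its elements have norm $1$ and integral inner products, and
Lemma~\ref{lem:positive} applies to any three of them.

Let $\{u_1,\ldots,u_\ell\}$ be a maximal set of pairwise orthogonal elements of
$U$. Given $u\in U$, some $\varepsilon=\form u{u_i}$ is nonzero, and
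$\varepsilon=\pm1$ by the Cauchy--Schwarz inequality. Then $u-\varepsilon u_i$
has norm $0$, so $\form uv=\varepsilon\form{u_i}v$ for all $v\in U$. In
particular $\form u{u_j}=0$ for $j\neq i$, and therefore
\[
 \form uv=\sum_{j=1}^{\ell}\form u{u_j}\form v{u_j}\qquad(u,v\in U).
\]
By bilinearity this holds for all vectors $u,v$. Take $M_{jx}=\form x{u_j}$.
\end{proof}

The last lemma of this section bounds valencies in two auxiliary graphs.

\begin{lemma}\label{lem:valency}
Let $X$ be one of the following graphs:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the complement of the subgraph induced on a quasi-clique $C$;
\item the graph on $C_1\cup\cdots\cup C_r$ formed by the edges of $\G$ between
different $C_i$, where the $C_i$ are pairwise disjoint quasi-cliques, each
$C_i$ is a clique, and no two of $C_2,\ldots,C_r$ are joined.
\end{enumerate}
Let $t,a\geq1$. If, in $X$, some vertex has $t$ neighbors each of valency at
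least $a$, then $t+a\leq5$.
\end{lemma}

\begin{proof}
In (a), assign to $x$ the vector $x-f_C$. In (b), assign $f_{C_1}-x$ to
$x\in C_1$, and $x-f_{C_i}$ to $x\in C_i$ for $i\geq2$. In both cases the
matrix of inner products is $2I-A(X)$. By Lemma~\ref{lem:positive}, an induced
subgraph of $X$ on at most $10$ vertices has largest eigenvalue at most $2$,
and hence spectral radius at most $2$.

If the lemma fails, we may decrease $t$ and $a$ so that $t+a=6$. Take the given
vertex $v$, its $t$ given neighbors, and $a-1$ neighbors other than $v$ of each
of them. These are at most $1+ta\leq10$ vertices. Let $B$ be the adjacency
matrix of the subgraph of $X$ they induce, and let $\chi$ be the characteristic
vector of the $t$ neighbors. The entry of $B\chi$ at $v$ is $t$, and its other
entries are nonnegative integers with sum at least $t(a-1)$. Hence
$\|B\chi\|^2\geq t^2+t(a-1)=5t>4\|\chi\|^2$, a contradiction.
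\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Proposition~\ref{prop:two} will reduce the theorem to the following situation.

\begin{assumption}\label{ass:main}
$\G$ is connected and sesqui-regular with parameters $(n,k,c)$, where $c\geq3$
and $k$ is sufficiently large, and $-3\leq\lmin(\G)<-2$. Some quasi-clique
$C_0$ has more than $k-\rho$ vertices.
\end{assumption}

Throughout, $O(1)$ denotes a quantity whose absolute value is bounded in terms
of $\rho$ alone. The lower bound on $k$ also depends only on $\rho$, so it is
an absolute constant. Call a quasi-clique \emph{long} if it has more than
$k-4\rho$ vertices.

\subsection{Structure of long quasi-cliques}

In this subsection, Assumption~\ref{ass:main} holds and $C_0\neq V$.

\begin{lemma}\label{lem:long}
We have $c=O(1)$, and the long quasi-cliques are pairwise disjoint cliques.
\end{lemma}

\begin{proof}
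By Lemma~\ref{lem:valency}(a) with $a=1$, a vertex of a quasi-clique $C$ is
adjacent to all but at most four of the other vertices of $C$. So if $C$ is
long, then $|C|=k+O(1)$, and each vertex of $C$ has $O(1)$ neighbors outside
$C$.

As $\G$ is connected, there is an edge $xy$ with $x\in C_0$ and $y\notin C_0$.
By Lemma~\ref{lem:quasi}(ii), some neighbor $z\in C_0$ of $x$ is not adjacent
to $y$. The vertices $y$ and $z$ are at distance two, and they have fewer than
$\rho$ common neighbors in $C_0$ and $O(1)$ outside it. Hence $c=O(1)$.

Two nonadjacent vertices of a long quasi-clique $C$ would have at least
$|C|-10>c$ common neighbors, so $C$ is a clique. Finally, let $C,C'$ be
distinct and long, say $C'\not\subseteq C$. A vertex of $C'\setminus C$ is
adjacent to all of $C\cap C'$, so $|C\cap C'|<\rho$. A vertex of $C\cap C'$
would then have at least $|C\cup C'|-1=2k+O(1)>k$ neighbors. Thus
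$C\cap C'=\varnothing$.
\end{proof}

\begin{lemma}\label{lem:pair}
If two distinct long quasi-cliques $C$ and $C'$ are joined, then $c=4$ and
every vertex of either has exactly two neighbors in the other. In particular,
$|C|=|C'|$.
\end{lemma}

\begin{proof}
For a vertex $v$ of one of the two cliques, let $d(v)<\rho$ be its number of
neighbors in the other. Fix $x\in C$. It has $O(1)$ neighbors outside
$C\cup C'$, each with fewer than $\rho$ neighbors in $C'$. So all but $O(1)$
vertices $w\in C'$ are nonadjacent to $x$ and have no common neighbor with $x$
outside $C\cup C'$. Such a $w$ has exactly $d(x)+d(w)$ common neighbors with
$x$. Hence
\begin{equation}\label{eq:pair}
 d(x)+d(w)\in\{0,c\}\qquad\text{for all but $O(1)$ vertices }w\in C'.
\end{equation}
It follows that $e(C,C')=(c-d(x))k+O(1)$ whenever $d(x)>0$. By symmetry this
also holds for $x\in C'$. As $k$ is large, $d$ therefore takes only one nonzero
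value $a$, and Lemma~\ref{lem:valency}(b) with $t=a$ gives $a\leq2$.

By \eqref{eq:pair}, all but $O(1)$ vertices $w\in C'$ have $d(w)=c-a>0$. Hence
$c-a=a$, and $c\geq3$ forces $a=2$ and $c=4$. Now \eqref{eq:pair} shows that
every $x\in C$ has $d(x)+2\in\{0,4\}$, that is, $d(x)=2$. The same holds in
$C'$ by symmetry.
\end{proof}

\begin{lemma}\label{lem:propagation}
Let $C$ be a quasi-clique with $|C|>k-\rho$. Every vertex $y\notin C$ with a
neighbor in $C$ lies in a long quasi-clique.
\end{lemma}

\begin{proof}
Since $C$ is a clique, each of its vertices has at most $\rho$ neighbors
outside $C$. For $w\notin C$, put $m(w)=|N(w)\cap C|<\rho$. A vertex of
$C\setminus N(y)$ is at distance two from $y$, and so has exactly $c-m(y)$
neighbors in $N(y)\setminus C$. Counting the edges between $N(y)\setminus C$
and $C$ gives
\begin{equation}\label{eq:average}
 \sum_{w\in N(y)\setminus C}m(w)=(c-m(y))k+O(1).
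\end{equation}

Suppose first that $y$ has two distinct neighbors $x,x'\in C$. Put
\[
 P=N(x)\setminus C,\qquad W=N(y)\setminus\bigl(C\cup N(x)\cup N(x')\bigr),
\]
so that $|P|\leq\rho$ and $k-3\rho<|W|\leq k$. Each $w\in W$ is at distance two
from $x$, and so has exactly $c-m(w)$ neighbors in $P$. By \eqref{eq:average},
\[
 e(W,P)=c|W|-\sum_{w\in W}m(w)\geq2k+O(1).
\]
At most $k$ of these edges end at $y$. Hence some $y'\in P\setminus\{y\}$ has
at least $\rho$ neighbors in $W$. By \eqref{eq:ramsey} there is a $q$-clique
$K\subseteq W\cap N(y')$. The quasi-clique $L=Q(K)$ contains $y$ and $y'$, but
neither $x$ nor $x'$.

We claim that $L$ is long. If not, then $|W\setminus L|\geq\rho$, so
$W\setminus L$ contains a $q$-clique $K'$. The quasi-clique $L'=Q(K')$ differs
from $L$, and it contains $y$ but neither $x$ nor $x'$. Put
\[
 \bar y=y-f_L-f_{L'},\qquad \alpha=x-f_C,\qquad \alpha'=x'-f_C.
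\]
These vectors have norms $1,2,2$, with $\form\alpha{\alpha'}=0$ and
$\form{\bar y}\alpha=\form{\bar y}{\alpha'}=1$. So $u=2\bar y-\alpha-\alpha'$
has norm $0$. However,
\[
 \form{\bar y}{y'}\leq0,\qquad \form\alpha{y'}=1,\qquad
 \form{\alpha'}{y'}\geq0,
\]
so $\form u{y'}<0$. This contradicts Lemma~\ref{lem:positive}, and the lemma
is proved when $m(y)\geq2$.

Finally, suppose that $m(y)=1$. The sum in \eqref{eq:average} has at most $k$
terms, so some $w\notin C$ has $m(w)\geq c-1\geq2$. By the case just proved,
$w$ lies in a long quasi-clique. Lemma~\ref{lem:pair} then gives $c=4$ and
$m(w)=2$, contrary to $m(w)\geq c-1$. So this case does not occur.
\end{proof}

\subsection{The case \texorpdfstring{$C_0\neq V$}{C0 not equal to V}}

The \emph{$2$-clique extension of the $r\times p$ grid} has two vertices in
each cell of an $r\times p$ array, with distinct vertices adjacent when they
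share a row or a column.

\begin{proposition}\label{prop:proper}
Suppose that Assumption~\ref{ass:main} holds with $C_0\neq V$. Then $c=4$, and
$\G$ either consists of two disjoint cliques with a $2$-regular bipartite graph
between them, or is the $2$-clique extension of a grid. In both cases $\G$ is
$1$-integrable.
\end{proposition}

\begin{proof}
Let $C_1,\ldots,C_r$ be all the quasi-cliques with exactly $|C_0|$ vertices.
They are disjoint cliques by Lemma~\ref{lem:long}. By Lemmas~\ref{lem:pair}
and~\ref{lem:propagation}, no edge leaves their union, so they partition $V$.
Thus $r\geq2$, some two of them are joined, and $c=4$.

If $r=2$, then $\G$ is of the first kind by Lemma~\ref{lem:pair}. Take one
coordinate for each of the two cliques and one for each edge between them.
Assign to a vertex the sum of the unit vectors of its clique and of its two
edges to the other clique. These vectors have Gram matrix $A+3I$.

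Let $r\geq3$. If one $C_i$ were joined to two others that are not joined to
each other, then Lemma~\ref{lem:valency}(b) would fail with $t=4$ and $a=2$.
Since $\G$ is connected, any two of the $C_i$ are therefore joined. Let $D$ be
the graph on $V$ formed by the edges between different $C_i$. For each vertex
$y$, its neighborhood $N_D(y)$ in $D$ is a clique of $\G$. Indeed, two
nonadjacent members would lie in different cliques $C_i,C_j$ and have five
common neighbors, namely two in $C_i$, two in $C_j$, and $y$.

Take any $y\in C_1$ and $z\in N_D(y)\cap C_2$, and let $y'$ be the other
neighbor of $z$ in $C_1$. Every $w\in N_D(y)\setminus C_2$ is adjacent to $y'$,
since both lie in $N_D(z)$. Fix one such $w$, which exists as $r\geq3$. Every
vertex of $N_D(y)\cap C_2$ is adjacent to $y'$, since both lie in $N_D(w)$.
Hence $N_D(y)\cup\{y,y'\}$ is a clique of $\G$ with two vertices in each $C_i$.
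No edge of $D$ leaves it, by Lemma~\ref{lem:pair}, so it is a component of $D$.
Every component of $D$ meets $C_1$ and so has this form.

Thus $\G$ is the $2$-clique extension of a grid whose rows are the $C_i$ and
whose columns are the components of $D$. Assign
$\mathbf a_i+\mathbf b_j\pm\mathbf e_{ij}$ to the two vertices of cell $(i,j)$,
where all the $\mathbf a_i,\mathbf b_j,\mathbf e_{ij}$ are distinct standard
unit vectors. The Gram matrix is again $A+3I$.
\end{proof}

\subsection{The case \texorpdfstring{$C_0=V$}{C0 equal to V}}

\begin{proposition}\label{prop:whole}
Suppose that Assumption~\ref{ass:main} holds with $C_0=V$. Then $\G$ is the
complement of a disjoint union of cycles, and it is $1$-integrable.
\end{proposition}

\begin{proof}
The complement of $\G$ is regular, and its valency is at most $2$ by
Lemma~\ref{lem:valency}(a). If this valency were at most $1$, we would have
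$\lmin(\G)\geq-2$. So the complement is a disjoint union of cycles. Orient each
cycle, and let $x^+$ be the successor of $x$. As in \cite{YGRYK}, take distinct
standard unit vectors $\mathbf e_0$ and $\mathbf e_x$ $(x\in V)$. The vectors
$\mathbf e_0+\mathbf e_x-\mathbf e_{x^+}$ have Gram matrix $A+3I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\kappa\geq\rho$ large enough for the estimates of this section. By
\eqref{eq:ramsey}, every vertex lies in a quasi-clique. If every vertex lies in
at least two, then $\G$ is $1$-integrable by Proposition~\ref{prop:two}.

Otherwise some vertex $x$ lies in exactly one quasi-clique $C_0$. There is no
$q$-clique $K\subseteq N(x)\setminus C_0$, since $Q(K)$ would be a second
quasi-clique containing $x$. By \eqref{eq:ramsey} we have
$|N(x)\setminus C_0|<\rho$, and so $|C_0|>k-\rho$. Thus
Assumption~\ref{ass:main} holds, and $\G$ is $1$-integrable by
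Proposition~\ref{prop:proper} or Proposition~\ref{prop:whole}.
\end{proof}

\end{document}
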